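\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Standing Assumptions}

\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\cT}{\mathcal T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bP}{\overline P}
\newcommand{\st}{\operatorname{st}}

\title{Bowditch's JSJ tree for right-angled Coxeter groups via fixed subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dani and Thomas described Bowditch's JSJ tree of a $2$-dimensional, $1$-ended, hyperbolic right-angled Coxeter group in terms of its defining graph. We give a short proof of their theorem, in which a fundamental domain for the tree is found from the fixed subtrees of the generators. The proof works in all dimensions. The explicit list of vertices given by Dani and Thomas is known to need an extra hypothesis. Our description needs none, and we derive their list from it for exactly those graphs for which the list is correct.
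\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Dani and Thomas~\cite{DT} that Bowditch's JSJ tree of a hyperbolic right-angled Coxeter group can be read off from the defining graph. We state the result and outline the argument, and then compare it with earlier work.

Let $\G$ be a finite simplicial graph with vertex set $S$. The \emph{right-angled Coxeter group} $W=W_\G$ is generated by $S$, subject to the relations that each generator is an involution and that adjacent generators commute. The subgroups $\gen X$ with $X\subseteq S$ are called \emph{special}. To every $1$-ended hyperbolic group which is not cocompact Fuchsian, Bowditch~\cite{Bow} associates a tree on which the group acts with $2$-ended edge stabilisers. The tree is built from the local cut points of the boundary, and is therefore a quasi-isometry invariant. The following conditions ensure that $W$ has such a tree $\cT$, and that $\cT$ is not a point. We count the empty set as a clique.

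\begin{assumption}\label{ass}
The graph $\G$:
\begin{enumerate}
\item is not complete and has no separating clique (so $W$ is $1$-ended);
\item has no induced square (so $W$ is hyperbolic);
\item is not the join of a cycle and a clique (so $W$ is not cocompact Fuchsian); and
\item is separated by a set of vertices which generates a $2$-ended subgroup.
\end{enumerate}
\end{assumption}

The graphs considered in~\cite{DT} are those which, in addition, have no triangles and have a separating pair of vertices. Thus the following contains their main result, \cite[Theorem~1.2]{DT}.

\begin{thm}\label{thm:main}
If $\G$ satisfies Standing Assumptions~\ref{ass}, then the $W$-orbits of vertices of $\cT$ correspond bijectively to certain explicitly defined subsets of $S$, the hinges and the blocks of $\G$. The orbits of edges correspond to the inclusions of a hinge in a block. Every vertex or edge stabiliser is conjugate to a special subgroup.
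\end{thm}

Hinges and blocks are introduced in Definition~\ref{def:main}. The full statement, with the types, stabilisers and valences of the vertices, is Theorem~\ref{thm:JSJ}. Since it involves only finitely many separation tests in $\G$, we obtain:

\begin{cor}
There is an algorithm which, given a graph satisfying Standing Assumptions~\ref{ass}, computes the graph of groups $W\backslash\cT$ and the types of its vertices.
\end{cor}

The proof in~\cite{DT} follows Bowditch's construction. For each kind of vertex it produces examples by studying how geodesics separate the Davis complex and the boundary, shows that there are no others, and then computes the stabilisers. We start instead from the finished tree. Each generator fixes a subtree of $\cT$, and we let $K$ be a smallest subtree meeting all of these. We show in one step, for all types of vertex, that $K$ is a strict fundamental domain with special stabilisers. To recognise the hanging Fuchsian vertices, we add the reflections in their boundary lines and observe that a cocompact right-angled reflection group of $\HH^2$ is defined by a cycle. The boundary of $W$ appears only in one standard lemma, and the Davis complex does not appear at all. Apart from Bowditch's theorem, we use only textbook facts about Coxeter groups, hyperbolic groups and trees.

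The explicit form of the theorem in \cite[Theorem~3.37]{DT} is a list of vertices, and this list cannot be proved as printed. Edletzberger~\cite{Ed} observed that it overlooks \emph{cut triples}, that is, separating paths $a,c,b$ for which $\{a,b\}$ does not separate. In Section~\ref{sec:app} we deduce the list from Theorem~\ref{thm:JSJ} under a hypothesis $(*)$ which is slightly stronger than the absence of cut triples. We also show that the list is incorrect whenever $(*)$ fails. Theorem~\ref{thm:JSJ} itself does not require $(*)$.

We now turn to previous work. The idea of studying a splitting of a Coxeter group through the fixed subtrees of the generators is due to Mihalik and Tschantz~\cite{MT}, and Lemma~\ref{lem:direction} is essentially theirs. In general it gives special subgroups \emph{contained in} the stabilisers, and the point of Proposition~\ref{prop:K} is that for Bowditch's tree there is equality. Mihalik~\cite{Mih} used the idea to construct reduced JSJ decompositions of arbitrary Coxeter groups over virtually abelian subgroups. Non-crossing separators, and orbifold vertex groups defined by cycles or unions of paths, already appear there. Edletzberger~\cite{Ed} described the JSJ tree of cylinders for triangle-free graphs, without assuming hyperbolicity, by combining~\cite{DT} and~\cite{MT} with the theory of Guirardel and Levitt~\cite{GL}. Our hinges play the role of her uncrossed cut collections. The case of graphs with triangles is raised in \cite[Section~1]{DT} and in the survey~\cite{Dani}. Our hinges, blocks and torsos are modelled on the decomposition of a $2$-connected graph due to Tutte~\cite{Tutte} and Cunningham--Edmonds~\cite{CE}, although we do not use their theorems. Finally, Barrett~\cite{Bar} has shown by other methods that Bowditch's decomposition is computable for all $1$-ended hyperbolic groups.

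\section{Background}\label{sec:background}

In this section we collect what we need about right-angled Coxeter groups (Section~\ref{sec:racg}) and state Bowditch's theorem (Section~\ref{sec:bowditch}). A group is \emph{non-elementary} if it is neither finite nor $2$-ended.

\subsection{Right-angled Coxeter groups}\label{sec:racg}

The following facts hold for any defining graph; see~\cite{Davis}. A special subgroup $\gen X$ is the right-angled Coxeter group on the subgraph induced by $X$. It is a retract of $W$, and it is finite exactly when $X$ is a clique. We have $\gen X\cap\gen Y=\gen{X\cap Y}$. Every finite subgroup is conjugate into a finite special subgroup. The centraliser of $s\in S$ is $\gen{\st(s)}$, where $\st(s)$ consists of $s$ and its neighbours. Conditions (1) and (2) of Standing Assumptions~\ref{ass} characterise $1$-endedness and hyperbolicity \cite[Theorem~8.7.2 and Corollary~12.6.3]{Davis}.

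The abelianisation of $W$ is $(\Z/2)^S$. Hence finite subgroups inject into the abelianisation, and
\begin{equation}\label{eq:conj}
\text{if $\gen X$ is conjugate into $\gen Y$, then $X\subseteq Y$.}
\end{equation}
If $S=S'\cup S''$ and $C=S'\cap S''$, and no edge joins $S'\setminus C$ to $S''\setminus C$, then the presentation shows that
\begin{equation}\label{eq:amalgam}
W=\gen{S'}*_{\gen C}\gen{S''}.
\end{equation}

\begin{lemma}\label{lem:finite}
A finite subgroup $F$ which is normalised by $s\in S$ lies in $\gen{\st(s)}$.
\end{lemma}

\begin{proof}
For $f\in F$, the commutator $[s,f]$ lies in $F$ and dies in the abelianisation, so it is trivial.
\end{proof}

Given a pair $P=\{a,b\}$ of non-adjacent vertices, let $\bP$ consist of $a$, $b$ and all their common neighbours. If $\G$ has no induced square, the common neighbours form a clique. Then $\gen{\bP}$ is $2$-ended, and $P$ is the only non-adjacent pair in $\bP$.

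\begin{lemma}\label{lem:two-ended}
Every $2$-ended subgroup $E$ which contains $P$ lies in $\gen\bP$.
\end{lemma}

\begin{proof}
Let $F$ be the kernel of the retraction $W\to\gen P$ restricted to $E$. Then $E=F\gen P$, and $F$ is finite because $\gen P$ has finite index in $E$. By Lemma~\ref{lem:finite}, $F\le\gen{\st(a)\cap\st(b)}$.
\end{proof}

\begin{lemma}\label{lem:fuchsian}
Suppose that $W_\Delta$ is cocompact Fuchsian, that is, it acts properly and cocompactly by isometries on $\HH^2$. Let $\Delta^0$ be the set of vertices of $\Delta$ which are adjacent to all the others. Then $\Delta'=\Delta\setminus\Delta^0$ is a cycle.
\end{lemma}

\begin{proof}
The kernel of the action lies in $\gen{\Delta^0}$, by Lemma~\ref{lem:finite}. So the finite-index subgroup $W_{\Delta'}$ acts faithfully. As $(\Z/2)^3$ does not act faithfully on $\HH^2$, the graph $\Delta'$ has no triangles. Three neighbours of a vertex $s$ of $\Delta'$ would therefore generate a non-elementary group preserving the fixed set of $s$. This set is a point or a line, so properness rules this out. Thus all valences in $\Delta'$ are at most $2$, and since $W_{\Delta'}$ is $1$-ended, $\Delta'$ is a cycle.
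\end{proof}

In particular, Standing Assumption~\ref{ass}(3) implies that $W$ is not cocompact Fuchsian.

\subsection{Bowditch's JSJ tree}\label{sec:bowditch}

Let $G$ be a $1$-ended hyperbolic group which is not cocompact Fuchsian, and let $\cT$ be its JSJ tree. The vertices of $\cT$ are of Types 1, 2 and 3. As in~\cite{DT}, any edge between Types 2 and 3 is subdivided by a vertex of Type~1. We write $G_x$ for the stabiliser of a vertex or edge $x$, and $\Lambda_x\subseteq\partial G$ for the limit set of $G_x$.

Call a vertex $v$ \emph{hanging} if $G_v$ is non-elementary and has a proper isometric action on $\HH^2$ with the following property. The action is cocompact on an invariant convex set $Y\ne\HH^2$ bounded by disjoint geodesic lines, and the stabilisers of these lines are exactly the stabilisers of the edges at $v$.

\begin{thm}[{Bowditch \cite[Theorems 0.1 and 5.28]{Bow}}]\label{thm:bow}
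The action of $G$ on $\cT$ is minimal, preserves types and has $2$-ended edge stabilisers. Each edge has exactly one endpoint of Type~1. Moreover:
\begin{enumerate}
\item Distinct Type 1 vertices have distinct stabilisers, and these are maximal $2$-ended subgroups. The valence of a Type 1 vertex $u$ is finite, and equals the number of components of $\partial G\setminus\Lambda_u$.
\item Stabilisers of Type 2 and Type 3 vertices are non-elementary and quasiconvex.
\item A vertex has Type 2 if and only if it is hanging.
\item A $2$-ended subgroup over which $G$ splits fixes a vertex of Type 1 or 2.
\end{enumerate}
\end{thm}

In Bowditch's terms, (3) holds because the Type 2 stabilisers are the maximal hanging Fuchsian subgroups, every hanging Fuchsian subgroup lies in one of these, and a non-elementary subgroup fixes at most one vertex.

In Section~\ref{sec:app} we also use the names given to Type 1 vertices in the construction. Those of valence at least $3$ are the \emph{$\approx$-pairs}. One of valence $2$ is either a \emph{$\sim$-pair}, in which case both of its neighbours have Type 3, or a subdividing vertex, with one neighbour of Type 2 and one of Type 3.

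Distinct maximal $2$-ended subgroups of $G$ have finite intersection, so an infinite subgroup fixes at most one Type 1 vertex. Hence for $u$ of Type 1 and $v$ of Type 2 or 3,
\begin{equation}\label{eq:adjacent}
\text{$u$ and $v$ are adjacent if and only if $G_u\cap G_v$ is infinite.}
\end{equation}

\section{The JSJ tree of a right-angled Coxeter group}\label{sec:JSJ}

In this section we prove Theorem~\ref{thm:main}, and $\G$ satisfies Standing Assumptions~\ref{ass} throughout. Sections~\ref{sec:defs} and~\ref{sec:prelim} contain definitions and two lemmas. We find the fundamental domain in Section~\ref{sec:domain}, recognise its Type 2 vertices in Section~\ref{sec:type2}, and identify its vertices with the hinges and blocks in Section~\ref{sec:hinges}. The results are assembled in Section~\ref{sec:summary}.

\subsection{Conventions and definitions}\label{sec:defs}

For $X\subseteq S$, let $X^0$ be the set of vertices of $X$ which are adjacent in $\G$ to every other vertex of $X$.

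\begin{definition}\label{def:main}
A non-adjacent pair $P$ \emph{divides} two distinct vertices $x,y\notin P$ if every path in $\G$ from $x$ to $y$ has an interior vertex in $\bP$. It divides a set if it divides two elements of that set.
\begin{enumerate}
\item A \emph{cut} is a non-adjacent pair which divides $S$. A \emph{hinge} is a cut which divides no cut.
\item A \emph{block} is a maximal subset of $S$ divided by no hinge, other than a set $\bP$ with $P$ a hinge.
\item The \emph{torso} of a block $X$ is the subgraph of $\G$ induced by $X$, together with a \emph{virtual edge} joining the two vertices of each hinge contained in $X$.
\item A block $X$ is \emph{polygonal} if deleting $X^0$ from its torso leaves a cycle. This cycle is the \emph{rim} of $X$.
\end{enumerate}
\end{definition}

Note that $P$ divides $x$ and $y$ if and only if some set $C$ with $P\subseteq C\subseteq\bP$ separates $x$ from $y$ in $\G$, since we may take $C=\bP\setminus\{x,y\}$. In this case $W$ has a splitting \eqref{eq:amalgam} over the $2$-ended group $\gen C$, and $xy$ acts hyperbolically on its Bass--Serre tree.

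By Standing Assumption~\ref{ass}(4) and Theorem~\ref{thm:bow}(4), the tree $\cT$ of $W$ has an edge, so $W$ fixes no vertex. Each $s\in S$ has finite order, and so fixes a nonempty subtree $\cT_s$. For a vertex or open edge $x$ of $\cT$, put $S_x=S\cap W_x$. If $s\notin S_x$, then $\cT_s$ lies in one component of $\cT\setminus x$, which we call the \emph{direction} of $s$ at $x$. Directions at a vertex are identified with the edges at that vertex.

\subsection{Preliminary results}\label{sec:prelim}

The first lemma is the observation behind~\cite{MT}.

\begin{lemma}\label{lem:direction}
Let $x$ be a vertex or edge of $\cT$, and let $D$ be a component of $\G\setminus S_x$. All vertices of $D$ have the same direction at $x$. If $x$ is a vertex and this direction is the edge $e$, then every $t\in S_x$ with a neighbour in $D$ fixes $e$.
\end{lemma}

\begin{proof}
Adjacent vertices $s$ and $t$ generate a finite group, so $\cT_s$ meets $\cT_t$. This gives the first claim. For the second, $\cT_t$ contains both $x$ and a point in the direction $e$.
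\end{proof}

The second is an instance of the maximality property of JSJ trees (compare \cite[Theorem~9.18]{GL}). We include a direct proof.

\begin{lemma}\label{lem:elliptic}
Let $U$ be the Bass--Serre tree of a splitting \eqref{eq:amalgam} in which $\gen C$ is $2$-ended and fixes a Type 1 vertex of $\cT$. Then every vertex stabiliser of $\cT$ fixes a vertex of $U$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex or open edge, with $2$-ended stabiliser, in any tree on which $W$ acts, and let $o$ be a vertex of that tree. Suppose that $g\in W$ and $s\in S$, and that the path from $go$ to $gso$ meets $x$. Then $g^{-1}x$ lies in the finite subtree spanned by $o$ and $So$, so $g$ lies in a fixed bounded neighbourhood of $W_x$. Geodesics between elements of $W$ close to a point $\xi\in\partial W\setminus\Lambda_x$ avoid this neighbourhood. Hence for all $g$ close to $\xi$, the vertex $go$ lies in one and the same component $\pi_x(\xi)$ of the complement of $x$. The map $\pi_x$ is locally constant, and the same argument shows that it does not depend on $o$.

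Take $x$ to be a Type 1 vertex $u$ of $\cT$. Suppose that $g$ has infinite order, that it fixes a vertex $v$ of $\cT$, and that its fixed points $g^\pm\in\partial W$ are not in $\Lambda_u$. Choosing $o=v$, we see that $\pi_u(g^+)=\pi_u(g^-)$ is the component containing $v$. Each neighbour $v$ of $u$ has non-elementary stabiliser, and so is fixed by such a $g$. Thus $\pi_u$ is onto. By Theorem~\ref{thm:bow}(1), its fibres are then exactly the components of $\partial W\setminus\Lambda_u$. So $\Lambda_u$ does not separate $g^+$ from $g^-$ for any such $g$.

Now suppose that some $g\in W_v$ acts hyperbolically on $U$, and let $e$ be an edge of its axis. No nontrivial power of $g$ fixes $e$, so $g^\pm\notin\Lambda_e$. Also $\pi_e(g^+)\ne\pi_e(g^-)$, so $\Lambda_e$ separates $g^+$ from $g^-$. But $\Lambda_e=\Lambda_u$ for some Type 1 vertex $u$, a contradiction. Hence every element of the finitely generated group $W_v$ fixes a vertex of $U$, and so $W_v$ does too \cite[I.6.5]{Serre}.
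\end{proof}

\subsection{The fundamental domain and its stabilisers}\label{sec:domain}

Let $K$ be a finite subtree of $\cT$ which meets every $\cT_s$ and is minimal with this property. It has at least one edge, since $W$ fixes no vertex. By minimality, for each leaf $w$ of $K$ there is a generator $s$ with $\cT_s\cap K=\{w\}$.

\begin{prop}\label{prop:K}
\begin{enumerate}
\item If $u\in K$ has Type 1, then $S_u=\bP$ for a cut $P$, and $P$ fixes every edge of $K$ at $u$.
\item $W_x=\gen{S_x}$ for every vertex or edge $x$ of $K$.
\item $K$ contains exactly one vertex or edge from each $W$-orbit.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e$ be an edge of $K$, with Type 1 endpoint $u$ and other endpoint $v$. There is a leaf of $K$ on each side of $e$, so both directions at $e$ occur. By Lemma~\ref{lem:direction}, $S_e$ separates $\G$. It is therefore not a clique, and contains a non-adjacent pair $P$. By Lemma~\ref{lem:two-ended} we have $W_u=\gen\bP$ and $S_u=\bP$. Since $P\subseteq S_e\subseteq\bP$, the pair $P$ is a cut. This proves (1), and (2) for Type 1 vertices.

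Next, $S_v\not\subseteq\bP$. Indeed, if $v$ is a leaf then some generator fixes $v$ but not $u$. Otherwise $v$ has a second neighbour in $K$, whose pair lies in $S_v$ and differs from $P$ by Theorem~\ref{thm:bow}(1). By Lemma~\ref{lem:two-ended}, $\gen{S_v}$ is non-elementary.

Now let $s\notin S_v$, and let $f$ be the direction of $s$ at $v$. This is an edge of $K$, because $\cT_s$ meets $K$. Sorting the generators by their direction at $f$ gives a splitting \eqref{eq:amalgam} with $C=S_f$, $S_v\subseteq S'$ and $s\notin S'$. By Lemma~\ref{lem:elliptic}, $W_v$ fixes a vertex of its Bass--Serre tree. The non-elementary subgroup $\gen{S_v}$ of $W_v$ fixes only one vertex of that tree, the one with stabiliser $\gen{S'}$. Hence $W_v\le\gen{S'}\le\gen{S\setminus\{s\}}$. Intersecting over all $s\notin S_v$ gives $W_v=\gen{S_v}$. Then $W_e=W_u\cap W_v=\gen{S_e}$, which proves (2).

As $sK$ meets $K$ for each $s\in S$, the union $WK$ is an invariant subtree, and so equals $\cT$. Distinct vertices of $\cT$ have distinct stabilisers. By (2) and \eqref{eq:conj}, distinct vertices of $K$ therefore lie in distinct orbits, and the same follows for edges.
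\end{proof}

Call the cuts which occur in Proposition~\ref{prop:K}(1) \emph{marked}. They correspond bijectively to the Type 1 vertices of $K$. We will see that they are the hinges.

\begin{cor}\label{cor:K}
\begin{enumerate}
\item A set $X\subseteq S$ fixes a vertex of $\cT$ if and only if no marked cut divides it, and in that case it fixes a vertex of $K$.
\item Each cut is either marked or contained in $S_v$ for a Type 2 vertex $v$ of $K$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If a marked cut divides $x,y\in X$, then $xy$ acts hyperbolically on a tree $U$ as in Lemma~\ref{lem:elliptic}, so $X$ fixes no vertex of $\cT$. Suppose that no marked cut divides $X$. Then the subtrees $\cT_x\cap K$ with $x\in X$ meet pairwise. For if an edge $e$ of $K$ lay between $\cT_x\cap K$ and $\cT_y\cap K$, then $S_e$ would separate $x$ from $y$ by Lemma~\ref{lem:direction}, and the marked cut in $S_e$ would divide them. By the Helly property of subtrees, $X$ fixes a vertex of $K$.

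(2) A cut $P$ fixes a vertex $w$ of Type 1 or 2, by Theorem~\ref{thm:bow}(4). If $P$ fixes some Type 1 vertex, then $\gen\bP$ is conjugate to the stabiliser of a Type 1 vertex of $K$, and $P$ is marked by \eqref{eq:conj}. Otherwise $P$ fixes no edge. Then $w$ has Type 2 and is the only vertex fixed by $P$, so $w\in K$ by (1).
\end{proof}

\subsection{Identification of the Type 2 vertices}\label{sec:type2}

Let $v$ be a vertex of $K$ of Type 2 or 3, and put $X=S_v$. For now, define the torso and rim of $X$, and the word polygonal, using marked cuts in place of hinges. By \eqref{eq:adjacent}, the edges $e$ of $K$ at $v$ correspond to the marked cuts $P\subseteq X$, with $S_e=\bP\cap X$. These edges represent the $W_v$-orbits of edges of $\cT$ at $v$. Each set $\bP\cap X$ is a clique in the torso, so Lemma~\ref{lem:direction} shows that
\begin{equation}\label{eq:paths}
\text{the vertices of $X$ on any path in $\G$, taken in order, form a path in the torso.}
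\end{equation}

\begin{prop}\label{prop:type2}
The vertex $v$ has Type 2 if and only if $X$ is polygonal. In this case $\bP\cap X=P\cup X^0$ for every marked cut $P\subseteq X$.
\end{prop}

\begin{proof}
Form a graph $\Delta$ from the subgraph of $\G$ induced by $X$ by adding, for each marked cut $P\subseteq X$, a vertex $z_P$ joined to all of $\bP\cap X$. Since $X^0\subseteq\bP$ and $X\not\subseteq\bP$, we have $\Delta^0=X^0$.

Suppose that $v$ is hanging, with convex set $Y\subset\HH^2$. Extend the action of $\gen X$ to $W_\Delta$ by letting $z_P$ act as the reflection in the side of $Y$ stabilised by $\gen{\bP\cap X}$. The kernel of the retraction $W_\Delta\to\gen X$ is a free product of conjugates of the groups $\gen{z_P}$, one for each edge of $\cT$ at $v$. It acts as the group generated by the reflections in the sides of $Y$, with fundamental domain $Y$. Hence $W_\Delta$ acts properly and cocompactly on $\HH^2$, and $\Delta\setminus X^0$ is a cycle by Lemma~\ref{lem:fuchsian}. The two neighbours of $z_P$ on this cycle must be the elements of $P$. Suppressing the vertices $z_P$, we see that $X$ is polygonal.

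Conversely, suppose that $X$ is polygonal. The rim is not a triangle with just one virtual edge, as the vertex opposite that edge would lie in $X^0$. So no rim vertex is a common neighbour of a marked cut $P\subseteq X$, and $\bP\cap X=P\cup X^0$. Thus $\Delta\setminus X^0$ is the rim with its virtual edges subdivided. There is at least one virtual edge, so this cycle has length at least $5$, and it labels the sides of a right-angled hyperbolic polygon. Let the rim vertices act as the reflections in their sides, and let $X^0$ act trivially. The $\gen X$-translates of the polygon fill a convex set, which is bounded by the translates of the lines through the sides $z_P$. The line through $z_P$ has stabiliser $\gen{P\cup X^0}$. So $v$ is hanging.
\end{proof}

A \emph{diagonal} of a polygonal set is a pair of non-consecutive vertices of its rim.

\begin{cor}\label{cor:diagonal}
If $v$ has Type 2, then each diagonal $P$ of $X$ is a cut. It divides any two rim vertices which lie on different arcs of the rim minus $P$.
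\end{cor}

\begin{proof}
The subset $P\cup X^0$ of $\bP$ separates such vertices in the torso, and hence in $\G$ by \eqref{eq:paths}.
\end{proof}

\subsection{Identification of the hinges and blocks}\label{sec:hinges}

\begin{prop}\label{prop:hinges}
The hinges are the marked cuts, and the blocks are the sets $S_v$ with $v\in K$ of Type 2 or 3. Every cut which is not a hinge is a diagonal of a polygonal block.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:K}, every cut fixes a vertex, and so is divided by no marked cut. Thus marked cuts are hinges. An unmarked cut $P$ lies in some $S_v$ with $v$ of Type 2. It misses $S_v^0$ and is not an edge of the torso, so it is a diagonal. Choose one rim vertex from each of its two arcs. These form another diagonal, so by Corollary~\ref{cor:diagonal} they form a cut which $P$ divides. Hence $P$ is not a hinge.

By Corollary~\ref{cor:K}(1), the maximal sets divided by no hinge are now the maximal sets among the $S_w$, for $w$ a vertex of $K$. If $w$ has Type 1, then $S_w=\bP$ for a hinge $P$. Otherwise $\gen{S_w}$ is non-elementary and fixes no other vertex, so $S_w$ is maximal and is not of this form.
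\end{proof}

It remains to find the valences. For a hinge $P$ and a component $D$ of $\G\setminus\bP$, let $N(D)$ be the set of vertices of $\bP$ with a neighbour in $D$. Then $P\subseteq N(D)$, since otherwise $N(D)$ would be a separating clique.

\begin{lemma}\label{lem:valence}
The blocks $X$ containing a hinge $P$ correspond bijectively to the components $D$ of $\G\setminus\bP$, in such a way that $\bP\cap X=N(D)$.
\end{lemma}

\begin{proof}
Let $u$ be the vertex of $K$ given by $P$. If $X\supseteq P$ is a block, then $P$ does not divide $X$, so the nonempty set $X\setminus\bP$ lies in a single component $D$. The direction of $D$ at $u$ is the edge leading to $X$, so $D$ determines $X$.

Conversely, the direction of any component $D$ at $u$ is an edge $e=[u,v]$ of $K$. Put $X=S_v$. If $D$ missed $X$, it would have a direction $e'\neq e$ at $v$, and $P$ would fix $e'$ by Lemma~\ref{lem:direction}. But $P$ fixes only one Type 1 vertex. So $D$ contains some $x\in X$, and the correspondence is bijective.

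Finally, $N(D)\subseteq S_e=\bP\cap X$ by Lemma~\ref{lem:direction}. A vertex of $(\bP\cap X)\setminus P$ is not divided from $x$ by $P$, and so has a neighbour in $D$.
\end{proof}

\subsection{The tree $\cT$}\label{sec:summary}

We can now give the explicit form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:JSJ}
Let $\G$ satisfy Standing Assumptions~\ref{ass}. Join each hinge of $\G$ to each block containing it. The resulting graph is a tree, and it embeds in $\cT$ as a strict fundamental domain for $W$, with the following properties.
\begin{enumerate}
\item The Type 1 vertices are the hinges. A hinge $P$ has stabiliser $\gen\bP$, and its valence in $\cT$ is
\[ \sum_D 2^{|\bP\setminus N(D)|}, \]
where $D$ runs over the components of $\G\setminus\bP$.
\item The Type 2 vertices are the polygonal blocks, and the Type 3 vertices are the remaining blocks. A block $X$ has stabiliser $\gen X$.
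\item The edge joining $P$ to $X$ has stabiliser $\gen{\bP\cap X}$.
\end{enumerate}
A Type 1 vertex of $\cT$ is adjacent to a vertex of Type 2 or 3 if and only if their stabilisers have infinite intersection.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:hinges} and \eqref{eq:adjacent}, this graph is $K$. Proposition~\ref{prop:K} gives the fundamental domain and the stabilisers, and Proposition~\ref{prop:type2} gives the types. The valence of $P$ is the sum of the indices $[\gen\bP:\gen{\bP\cap X}]$ over the blocks $X\supseteq P$, and these are computed by Lemma~\ref{lem:valence}. The last statement is \eqref{eq:adjacent}.
\end{proof}

\section{Application to the list of Dani and Thomas}\label{sec:app}

In this section we translate Theorem~\ref{thm:JSJ} into the language of \cite[Theorem~3.37]{DT}. We assume that $\G$ satisfies Standing Assumptions~\ref{ass} and has no triangles, so that two vertices have at most one common neighbour. A vertex is \emph{essential} if it has valence at least $3$, and a \emph{cut pair} is a pair of vertices which separates $\G$. A subdivided $K_4$ has four \emph{corners}, joined by six \emph{branches}.

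Dani and Thomas consider the following conditions on a set $A\subseteq S$:
\begin{itemize}
\item[(A1)] any two vertices of $A$ are adjacent or form a cut pair;
\item[(A2)] if a subdivided $K_4$ in $\G$ contains three vertices of $A$, then one of its branches contains all of $A$;
\item[(A3)] $A$ is maximal subject to (A1) and (A2);
\end{itemize}
and the following conditions on a set $B$ of essential vertices:
\begin{itemize}
\item[(B1)] no pair of essential vertices separates two vertices of $B$;
\item[(B2)] $B$ is maximal subject to (B1);
\item[(B3)] $|B|\ge4$.
\end{itemize}
The hypothesis under which their list holds is:
\begin{itemize}
\item[$(*)$] if $a,c,b$ is a path in $\G$ and $c$ is essential, then $\{a,c,b\}$ does not separate $\G$.
\end{itemize}

\subsection{Recovering the list}

\begin{thm}\label{thm:list}
If $(*)$ holds, then the $W$-orbits of vertices of $\cT$, with stabilisers up to conjugacy, are given bijectively by the following.
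\begin{enumerate}
\item Type 1:
\begin{enumerate}
\item cut pairs $P$ with $k\ge3$ complementary components, none a single vertex ($\approx$-pairs, of valence $k$, with stabiliser $\gen P$);
\item cut pairs $P$ with $k\ge3$ complementary components, one of them a single vertex $c$ ($\approx$-pairs, of valence $2(k-1)$, with stabiliser $\gen{P,c}$);
\item sets $A$ satisfying \emph{(A1)--(A3)}, with $\gen A$ $2$-ended, which contain no pair as in (a) or (b) ($\sim$-pairs, of valence $2$, with stabiliser $\gen A$);
\item the vertices subdividing edges between Types 2 and 3, each stabilised by the intersection of the stabilisers of its two neighbours.
\end{enumerate}
\item Type 2: sets $A$ satisfying \emph{(A1)--(A3)} with $\gen A$ non-elementary, with stabiliser $\gen A$.
\item Type 3: sets $B$ satisfying \emph{(B1)--(B3)}, with stabiliser $\gen B$.
\end{enumerate}
\end{thm}

The list in~\cite{DT} also allows for a further common neighbour in (1)(a) and (1)(c); under $(*)$ these cases do not occur. Its criterion for adjacency is to be read as in the last sentence of Theorem~\ref{thm:JSJ}.

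\begin{proof}
Suppose that a cut $P$ has a common neighbour $c$. Then $\bP$ separates $\G$, or else $P$ separates $c$ from some vertex $y$. In the second case, $\bP$ would separate any third neighbour of $c$ from $y$. So by $(*)$, $c$ has valence $2$, and is a component of $\G\setminus P$. Consequently the cuts are the cut pairs, and they divide exactly what they separate. Also $X^0=\emptyset$ for each polygonal block $X$, since a vertex of $X^0$ would be an essential common neighbour of a hinge. Note that each component of $\G\setminus P$ is adjacent to both vertices of $P$.

Let $X$ be a polygonal block and let $X'$ be any other block. Applying Lemma~\ref{lem:direction} to the first edge of $K$ on the way from $X$ to $X'$, we find that
\begin{equation}\label{eq:side}
\text{some virtual edge $Q$ of the rim of $X$ separates $X\setminus Q$ from $X'\setminus Q$ in $\G$.}
\end{equation}

\emph{Type 3.} Let $X'$ be a Type 3 block. We claim that no cut pair $P$ separates two of its vertices. This is clear for a hinge, so let $P$ be a diagonal of a polygonal block $X$, and take $Q$ as in \eqref{eq:side}. The set $X'\setminus Q$ lies in one component $D$ of $\G\setminus Q$, and $D$ misses $X$. So $(D\cup Q)\setminus P$ is connected and contains $X'\setminus P$, proving the claim.

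By \eqref{eq:paths}, the torso of $X'$ is connected and has no separating vertex. If $|X'|=3$, the torso would be a triangle. Moreover $(X')^0$ would be empty, since $\gen{X'}$ is non-elementary, so $X'$ would be polygonal. Hence $|X'|\ge4$. All vertices of $X'$ are essential, since the neighbours of one of valence $2$ would separate it from a fourth vertex of $X'$. Thus $X'$ satisfies (B1) and (B3).

Conversely, let $B$ satisfy (B1) and (B3). Both vertices of a hinge $P$ are essential: the two neighbours of a vertex of valence $2$ in $P$ would form a cut pair which $P$ separates. So no hinge divides $B$, and as $|B|\ge4$, it lies in a block. This block is not polygonal, by (B1) and Corollary~\ref{cor:diagonal} applied to four vertices of $B$. No block contains another, so (3) follows.

\emph{Type 2.} Let $\mathcal F$ consist of the polygonal blocks and the sets $\bP$ with $P$ a hinge. We show that the sets satisfying (A1)--(A3) which generate infinite groups are the maximal members of $\mathcal F$. This implies (2).

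Each $\bP$ satisfies (A1) and (A2), since its third vertex, if any, has valence $2$. A polygonal block $X$ satisfies (A1) by Corollary~\ref{cor:diagonal}. Suppose that a subdivided $K_4$, say $L$, contains three vertices of $X$. Its corners satisfy (B1) and (B3), and so lie in a Type 3 block $X'$. Take $Q$ as in \eqref{eq:side}, and choose $z\in(X\cap L)\setminus Q$. The component of $L\setminus Q$ containing $z$ has no corner. Hence $z$ lies on a subpath of a branch which joins the two vertices of $Q$. By \eqref{eq:paths}, this subpath passes through the whole rim. So $X$ satisfies (A2).

Conversely, let $A$ satisfy (A1) and (A2), with $\gen A$ infinite. We must show that $A$ lies in a member of $\mathcal F$. If $|A|=2$, this is Corollary~\ref{cor:K}(2). In general, no hinge divides $A$, by (A1). So it suffices to rule out that three vertices $a_1,a_2,a_3$ of $A$ lie in a Type 3 block $X'$. Suppose that they do, and put $\G'=\G\setminus\{a_1,a_2,a_3\}$. Recall that no pair separates two vertices of $X'$. Hence the component of $\G'$ containing a fourth vertex of $X'$ is adjacent to all three $a_i$, and it provides a tripod with ends $a_1,a_2,a_3$. By (A1), any two of the $a_i$ are joined by an edge, or by a path through a component of $\G'$ which is not adjacent to the third. Together with the tripod, these three paths form a subdivided $K_4$ having $a_1,a_2,a_3$ among its corners. This contradicts (A2).

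\emph{Type 1.} Let $P$ be a cut pair with $k$ complementary components. If $k\ge3$, its vertices are joined by three internally disjoint paths, so no pair separates them. By Corollary~\ref{cor:diagonal}, $P$ is then not a diagonal, and so it is a hinge. By Theorem~\ref{thm:JSJ}, a hinge has valence $k$ if $\bP=P$, and $2(k-1)$ otherwise. This gives (a) and (b), and leaves the hinges with $k=2$, which have valence $2$.

Let $P$ be such a hinge. If $\bP=P$, then it is a $\sim$-pair exactly when it lies in no polygonal block, that is, when $\bP$ is maximal in $\mathcal F$. Otherwise it is a subdividing vertex, whose stabiliser $\gen P$ fixes both of its neighbours. If $\bP\ne P$, then by Lemma~\ref{lem:valence} the hinge lies in just one block, and this block does not contain $\bP$. So the two neighbours of $P$ in $\cT$ have the same type, $P$ is a $\sim$-pair, and $\bP$ is maximal in $\mathcal F$. This gives (c) and (d).
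\end{proof}

\subsection{Necessity of the hypothesis}

\begin{prop}\label{prop:sharp}
If $(*)$ fails, then the list in \cite[Theorem~3.37]{DT} does not describe $\cT$.
\end{prop}

\begin{proof}
By hypothesis, some cut $P=\{a,b\}$ has an essential common neighbour $c$. We first arrange that $P$ is a hinge. If it is not, then it is a diagonal of a polygonal block $X$, and $c\in X$ by \eqref{eq:paths}. Suppose that $c$ is on the rim, so that its rim edges are $ca$ and $cb$. A third neighbour of $c$ cannot lie in $X$, as $\G$ has no triangles. One outside $X$ would give a virtual edge at $c$, by Lemma~\ref{lem:direction} and Proposition~\ref{prop:type2}. So $c\in X^0$, and we may replace $P$ by any hinge in $X$.

Each Type 1 stabiliser in the list is conjugate into $\gen{\overline Q}$ for a cut pair $Q$, or into $\gen A$ for a set $A$ satisfying (A1). So if $P$ is not a cut pair, then by \eqref{eq:conj} the list omits the Type 1 vertex with stabiliser $\gen\bP$. If $P$ is a cut pair with $k$ complementary components, then none of these is a single vertex, and the list can only give this vertex valence $k$ or $2$. By Theorem~\ref{thm:JSJ}, its valence is at least $2(k-1)+1$.
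\end{proof}

\begin{example}
Join a vertex $c$ by edges to $a_1$, $a_2$ and $a_3$, and join each two of the $a_i$ by a path of length $3$. This graph has no cut triple, but it fails $(*)$. The hinges are the three pairs $\{a_i,a_j\}$, and they have valence $3$ in $\cT$. The blocks are the three paths and $\{a_1,a_2,a_3,c\}$, and all four are polygonal. The list would instead give a Type 3 vertex and no $\approx$-pairs.

As a check, consider the kernel of the map $W\to\Z/2$ which kills every generator except $c$. It has the same JSJ tree as $W$. It is the right-angled Coxeter group on the graph in which each two of the $a_i$ are joined by two paths of length $3$. This graph satisfies $(*)$, and Theorem~\ref{thm:list} gives $\approx$-pairs of valence $3$ and no Type 3 vertices.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bar}
B.~Barrett, \emph{Computing JSJ decompositions of hyperbolic groups}, arXiv:1611.00652.

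\bibitem{Bow}
B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998), 145--186.

\bibitem{CE}
W.~H. Cunningham and J.~Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math. 32 (1980), 734--765.

\bibitem{Dani}
P.~Dani, \emph{The large-scale geometry of right-angled Coxeter groups}, arXiv:1807.08787.

\bibitem{DT}
P.~Dani and A.~Thomas, \emph{Bowditch's JSJ tree and the quasi-isometry classification of certain Coxeter groups}, with an appendix written jointly with C.~Cashen, J. Topol. 10 (2017), 1066--1106; arXiv:1402.6224.

\bibitem{Davis}
M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, London Math. Soc. Monographs 32, Princeton University Press, 2008.

\bibitem{Ed}
A.~Edletzberger, \emph{Quasi-isometries for certain right-angled Coxeter groups}, arXiv:2112.10463.

\bibitem{GL}
V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

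\bibitem{Mih}
M.~Mihalik, \emph{JSJ-decompositions of Coxeter groups over virtually abelian splittings}, arXiv:0804.3963.

\bibitem{MT}
M.~Mihalik and S.~Tschantz, \emph{Visual decompositions of Coxeter groups}, Groups Geom. Dyn. 3 (2009), 173--198.

\bibitem{Serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Tutte}
W.~T. Tutte, \emph{Connectivity in graphs}, University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
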